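\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\one}{\mathbf 1}

\title{The volume of jet differentials and the Gamma class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We expand the volume of the algebra of jet differentials of order $k$ on a projective manifold of general type, as $k$ tends to infinity. If the canonical model is smooth, the normalized volume equals $\int\widehat\Gamma\, k^{K}$ up to a negative power of $k$, for Green-Griffiths and for invariant jet differentials alike. If its singular locus has dimension $d$, the expansion holds up to $O((\log k)^d)$. For Green-Griffiths jets we show that the term of this order has a limiting coefficient, which we compute for surfaces with singularities of type $A$.
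\end{abstract}

\maketitle

Much of what is known about entire curves on projective manifolds comes from the differential equations that they must satisfy. The guiding problem is the following.

\begin{conj*}[Green-Griffiths, Lang]
On a projective manifold of general type, some proper algebraic subset contains every entire curve.
\end{conj*}

Throughout, $X$ is a complex projective manifold of general type, of dimension $n\geq2$. The equations in question are the sections, vanishing on an ample divisor, of the Green-Griffiths bundles $E^{GG}_{k,m}\Omega_X$ of order $k$ and weight $m$, or of their subbundles $E_{k,m}\Omega_X$ of invariant jet differentials \cite{GG80,Dem97}. It is therefore a basic problem to count sections of these bundles. They are direct images of multiples of a tautological $\mathbb Q$-divisor on a variety of dimension $N$, where $N=n+nk-1$ in the first case and $N=n+(n-1)k$ in the second. Hence the \emph{volume} $\lim_m N!\,h^0/m^N$ exists in both cases \cite[11.4.7]{Laz04}. We normalize it by setting
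$$
v_k^{GG}=(k!)^n\vol(E^{GG}_{k,\bullet}\Omega_X),\qquad v_k^{DS}=k\,(k!)^{n-1}\vol(E_{k,\bullet}\Omega_X).
$$
The following estimate is due to Demailly. Cadorel gave an algebraic proof of it \cite{Cad19}, and later extended the existence of jet differentials to all characteristics \cite{Cad26}.

\begin{thm*}[\cite{Dem11,Cad19}]
As $k\to\infty$, we have $v_k^{GG}\geq\big(\vol(K_X)-o(1)\big)\dfrac{(\log k)^n}{n!}$.
\end{thm*}

Our aim is to replace this lower bound by an asymptotic expansion, and to obtain the same expansion for invariant jet differentials.

\subsection{The Gamma class}
Let $Y$ be the canonical model of $X$ \cite{BCHM}, let $\Sigma$ be its singular locus, and let $d=\dim\Sigma\leq n-2$. Jet differentials are birational invariants. By Hironaka's theorem, we may therefore assume that $X$ is a resolution $\pi:X\to Y$ which is an isomorphism over $Y\setminus\Sigma$, and which carries an effective divisor $G$, lying over $\Sigma$, with $-G$ relatively ample. For surfaces we take the minimal model. Put $K=\pi^*K_Y$ and
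\begin{align*}
\Pi(t)&=\int_X e^{tK}\exp\Big(\sum_{p\geq2}(p-1)!\,\zeta(p)\ch_p(\Omega_X)\Big)\\
&=\vol(K_X)\frac{t^n}{n!}+\zeta(2)\big(\ch_2(\Omega_X)\cdot K^{n-2}\big)\frac{t^{n-2}}{(n-2)!}+\cdots
\end{align*}
The \emph{Gamma class} of $X$ is $\widehat\Gamma_X=\prod_i\Gamma(1-\alpha_i)$, where the $\alpha_i$ are the Chern roots of $\Omega_X$. We denote Euler's constant by $\gamma$.

\begin{thm}\label{thm:main}
Let $v_k$ be either $v_k^{GG}$ or $v_k^{DS}$.
\begin{enumerate}
\item If $Y$ is smooth, so that $X=Y$, there is $\delta>0$ such that
$$
v_k=\Pi(\log k+\gamma)+O(k^{-\delta})=\int_X\widehat\Gamma_X\,e^{(\log k)K_X}+O(k^{-\delta}).
$$
\item If $Y$ is singular, then $v_k=\Pi(\log k+\gamma)+O\big((\log k)^d\big)$.
\end{enumerate}
\end{thm}

In particular, on every manifold of general type both volumes equal
$$
\frac{\vol(K_X)}{n!}(\log k+\gamma)^n+O\big((\log k)^{n-2}\big).
$$

The Euler characteristic of $E^{GG}_{k,m}\Omega_X$ was estimated in \cite{GG80}. Merker \cite{Mer10} treated hypersurfaces of general type by bounding the higher cohomology of its Schur constituents, and we follow him in working with these. The probabilistic point of view on the constituents is that of \cite{Dem11,Cad19}. The Gamma class is familiar from quantum cohomology \cite{GGI16}, and it is known to be a regularized Euler class on loop spaces \cite{Lu08}. It arises here from the same infinite product.

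\subsection{Invariant jet differentials}
The algebra of invariants has been described in low order (see \cite{Dem97,Rou06}) and studied by geometric methods \cite{BK12}. An adaptation of Demailly's argument to invariant jets is proposed in \cite{Rah20}. To find the constant in Theorem \ref{thm:main}, we need the rank of $E_{k,m}\Omega_X$.

\begin{thm}\label{thm:rank}
As $m\to\infty$, we have
$$
\rk E_{k,m}\Omega_X\sim\frac{\rho_k}{k\,(k!)^{n-1}}\cdot\frac{m^{(n-1)k}}{((n-1)k)!},\qquad\text{with } 1\leq\rho_k\leq1+O(k^{-1/24}).
$$
\end{thm}

The value $\rho_k=1$ is the one that a cofree action of the reparametrization group would give. It is suggested, in infinite order, by the freeness theorem of Feigin and Fuchs \cite{FF80}, which we do not use. The upper bound comes from a decoupling lemma: certain pairs of filtrations of a polynomial ring are asymptotically independent.

\subsection{Singular canonical models}
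For Green-Griffiths jets, we can go one term further.

\begin{thm}\label{thm:sing}
Assume that $Y$ is singular.
\begin{enumerate}
\item There is a real number $c_X$ such that
$$
v_k^{GG}=\Pi(\log k+\gamma)+\big(c_X+o(1)\big)(\log k)^d.
$$
\item If $X$ is a minimal surface and $Y$ has singularities of types $A_{r_1},\dots,A_{r_p}$, then
$$
v_k^{GG}=\frac{c_1^2}{2}(\log k+\gamma)^2+\zeta(2)\Big(\frac{c_1^2-2c_2}{2}+\sum_{i=1}^p\frac{r_i(r_i+1)}{r_i+2}\Big)+o(1).
$$
\end{enumerate}
\end{thm}

Thus $v_k^{GG}$ is a polynomial in $\log k$ up to $o(1)$ whenever $Y$ has isolated singularities, and in particular for every surface of general type. Part (2) shows that the remainder in Theorem \ref{thm:main}(2) is really present. For $k=1$, contributions of such singularities were studied in \cite{BDO06,BIX}.

We do not know whether a complete polynomial expansion exists when $d\geq1$. We also do not determine the contributions of singularities of types $D$ and $E$.

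\subsection{Organization of the paper}
Section \ref{sec:bounded} bounds the cohomology of Schur bundles on $X$. In Section \ref{sec:jets} we prove Theorem \ref{thm:rank} and describe the distribution of the Schur constituents of jet bundles. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Theorem \ref{thm:sing} in Section \ref{sec:sing}. Two estimates on Hilbert series, including the decoupling lemma, are proved in the Annex. Unless stated otherwise, the positive constants $C,c,\delta$, and those implied by $O(\cdot)$, depend only on $X$ and on fixed auxiliary choices.

\section{Bounded vector bundles}\label{sec:bounded}

Choose $r_0$ such that $r_0K_Y$ is a very ample Cartier divisor, and put $B=r_0K$. Replacing $G$ and $r_0$ by multiples, we assume that $H=B-G$ is very ample. Write $K_X=K+\Delta$. The $\mathbb Q$-divisor $\Delta$ is effective and supported in $G$. If $Y$ is smooth, then $G=\Delta=0$.

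\begin{defi}
Let $b\geq1$ be an integer. A vector bundle $F$ on $X$ is \emph{$b$-bounded} if
\begin{enumerate}
\item[(a)] $H^q(X,F(bH)\otimes L)=0$ for all $q>0$ and all nef line bundles $L$;
\item[(b)] $F$ is a subbundle of a direct sum of copies of $\cO(bH)$.
\end{enumerate}
\end{defi}

Such a bundle is $b'$-bounded for all $b'\geq b$. If $L$ is a line bundle and $c_LH\pm L$ are globally generated, then $F\otimes L^j$ is $(b+c_L|j|)$-bounded.

\begin{lem}\label{lem:schur}
For dominant $\nu\in\mathbb Z^n$, the Schur bundle $S^\nu\Omega_X$ is $b$-bounded for $b\geq C(1+\|\nu\|)$.
\end{lem}

\begin{proof}
The bundle $S^\nu\Omega_X\otimes K_X^{-\nu_n}$ is a direct summand of a tensor power of $\Omega_X$ of order $O(\|\nu\|)$. This gives (b).

For (a) we use the flag bundle $p:\mathrm{Fl}\to X$, as in \cite{Dem88}. By Bott's theorem, $S^\nu\Omega_X=Rp_*L_\nu$ for a line bundle $L_\nu$. This line bundle is a combination, with nonnegative coefficients of size $O(\|\nu\|)$, of $\pm p^*K_X$ and of line bundle quotients of the $p^*\Lambda^i\Omega_X$. Since $-K_{\mathrm{Fl}}$ is $p$-ample, $L_\nu-K_{\mathrm{Fl}}+b\,p^*H$ is ample for $b\geq C(1+\|\nu\|)$. Kodaira vanishing concludes.
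\end{proof}

\begin{lem}\label{lem:growth}
Let $\cG$ be a coherent sheaf on $X$, and let $0\leq e'\leq e$ satisfy $\dim\operatorname{Supp}\cG\leq e$ and $\dim\pi(\operatorname{Supp}\cG)\leq e'$. For every $b$-bounded bundle $F$ of rank $r$, and all $q,j\in\mathbb Z$,
$$
h^q(\cG\otimes F(jB))\leq C_{\cG}\,r\,b^{e-e'}(b+|j|)^{e'}.
$$
\end{lem}

\begin{proof}
\emph{Step 1. The case $j=0$.} We argue by induction on $e$, the case $e=0$ being clear. After dividing $\cG$ by its largest subsheaf of finite length, we have $H^0(\cG(-i_0H))=0$ for large $i_0$. By (b), $\cG\otimes F(-(b+i_0)H)$ has no sections.

Enlarging $i_0$, we may resolve $\cG$ to length $n$ by sums of bundles $\cO(-iH)$ with $i\leq i_0$. By (a), $\cG\otimes F((b+i_0)H)$ has no higher cohomology.

Fix a general $D\in|H|$. By induction applied to $\cG|_D$, the number $h^q(\cG\otimes F(iH))$ changes by $O(rb^{e-1})$ when $i$ changes by one, as long as $|i|\leq b+i_0$. Each $h^q$ vanishes at one end of this range, so $h^q(\cG\otimes F)=O(rb^e)$.

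\emph{Step 2. The general case.} Fix a general $D\in|B|$. The sheaf $\cG|_D$ is zero if $e'=0$. Otherwise it satisfies the hypothesis with $(e-1,e'-1)$. Apply the sequence $0\to\cG(-B)\to\cG\to\cG|_D\to0$ a total of $|j|$ times, and use induction on $e'$.
\end{proof}

\begin{lem}\label{lem:three}
There is a constant $C_0\geq1$ with the following properties. Let $F$ be $b$-bounded of rank $r$, let $a\in r_0\mathbb N$, and let $q\geq1$.
\begin{enumerate}
\item $H^q(F(aK-iG))=0$ if $b\leq i\leq a/r_0$.
\item $H^0(F(aK+iG)|_G)=0$ if $i\geq C_0b$.
\item If $Y$ is singular, then
$$
h^q(F(aK))+\sum_{i\geq1}h^0(F(aK+iG)|_G)\leq C\,r\,b^{n-d}(a+b)^d.
$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $aK-iG=iH+(a/r_0-i)B$, so (a) applies.

(2) By (b), it suffices to treat $\cO_G(aK+iG+bH)$. The sheaf $\cO_G$ has a fixed filtration whose quotients are line bundles on the prime components of $G$. These components are covered by curves contracted by $\pi$, on which $aK+iG+bH\equiv(b-i)H$. For $i-b$ larger than a constant, the twisted quotients have negative degree on these curves, hence no sections.

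(3) For $|i|\leq C_0b$, Lemma \ref{lem:growth} with $\cG=\cO_G$ bounds all the cohomology of $F(aK+iG)|_G$ by $Crb^{n-1-d}(a+b)^d$. Together with (2), this bounds the sum. If $b\leq a/r_0$, we bound $h^q(F(aK))$ by using (1) with $i=b$ and summing the same estimate over $-b<i\leq0$. If $b>a/r_0$, we use Lemma \ref{lem:growth} with $\cG=\cO_X$.
\end{proof}

\section{Jet bundles. Preparation of the proof}\label{sec:jets}

Let $x=e^{-\epsilon}$ with $\epsilon>0$. All limits $\epsilon\to0$ are taken with $k$ fixed. For a graded vector space $M$, put $[M]=\sum_m x^m\dim M_m$. We also write $(x)_k=\prod_{j=1}^k(1-x^j)$.

Write a $k$-jet of curve at the origin of $\mathbb C^n$ as $f_i(s)=\sum_{j=1}^kz_{i,j}s^j$, for $1\leq i\leq n$. The fibre of $E^{GG}_{k,\bullet}\Omega_X$ is $R=\mathbb C[z_{i,j}]$, where $z_{i,j}$ has weight $j$. The fibre of $E_{k,\bullet}\Omega_X$ is $I=R^U$, where $U$ is the group of $k$-jets of reparametrizations $s+O(s^2)$. For $l\in\mathbb N^n$, let $R_l$ and $I_l$ be the parts which are homogeneous of degree $l_i$ in $f_i$ for each $i$. They are still graded by the weight.

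\subsection{The rank of the invariant jet bundles}
The Lie algebra of $U$ has the basis $s^{j+1}\partial_s$, for $1\leq j\leq k-1$. These operators preserve $R_l$ and lower the weight by $j$. Lemma \ref{lem:lower} of the Annex gives
\begin{equation}\label{eq:lower}
[I_l]\geq(x)_{k-1}[R_l].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
The rank of $E_{k,m}\Omega_X$ is the number of sections of $\cO(m)$ on a fibre of the Demailly-Semple tower, which has dimension $(n-1)k$ \cite{Dem97}. So the stated asymptotic formula holds for some $\rho_k$. Since $[R]=(x)_k^{-n}$, we have
$$
\rho_k=\lim_{\epsilon\to0}\rho,\qquad\text{where }\rho=\frac{[I]}{(x)_{k-1}[R]}.
$$
By \eqref{eq:lower}, $\rho\geq1$.

\emph{Step 1. We reduce to $n=2$.} Write $R=R'\otimes R''$, where $R'$ involves $f_1,f_2$ and $R''$ involves the other components. The component of highest $R''$-weight of an invariant lies in $R'^U\otimes R''$. Hence $[I]\leq[R'^U][R'']$, and we may assume that $n=2$.

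\emph{Step 2. We embed $I_l$ in the intersection of two filtrations.} Put $g_i=f_i/z_{i,1}\in U$, and write
$$
g_2\circ g_1^{-1}=s+\sum_{j=1}^{k-1}h_js^{j+1},\qquad g_1\circ g_2^{-1}=s+\sum_{j=1}^{k-1}e_js^{j+1}.
$$
Then $\mathbb C[h]=\mathbb C[e]$, and $h_j,e_j$ have weight $j$. Let $\sF_a$ (resp. $\sG_a$) be the space of polynomials of degree at most $a$ in the $h_j$ (resp. in the $e_j$). If $Q\in I_l$, then
$$
z_{1,1}^{-l_1}z_{2,1}^{-l_2}\,Q(f_1,f_2)=Q(s,g_2\circ g_1^{-1})=Q(g_1\circ g_2^{-1},s)\in\sF_{l_2}\cap\sG_{l_1}.
$$
With the notation $\bP(V)=[V]/[\mathbb C[h]]$ of the Annex, this gives
\begin{equation}\label{eq:rho}
\rho\leq(1-x^k)^2\sum_{l}x^{l_1+l_2}\,\bP(\sF_{l_2}\cap\sG_{l_1}).
\end{equation}

\emph{Step 3. We decouple the two filtrations.} We apply Lemma \ref{lem:decouple} with $k-1$ in place of $k$, using the elements $e_j\in\sG_1$ with $j\geq J$. To check its hypothesis, suppose that these elements vanish at $\varphi=s+\sum_{j\leq J_0}h_js^{j+1}$. Then $\psi=s+\sum_{j<J}e_js^{j+1}$ satisfies $\varphi\circ\psi\equiv s$ modulo $s^{k+1}$. As $\varphi\circ\psi$ has degree at most $(J_0+1)J\leq k$, it equals $s$. So $\varphi=s$, as required.

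Put $\epsilon l_i=\log(k-1)+t_i$ and $\phi(t)=\exp(-e^{-t})$. In the limit $\epsilon\to0$, the probability in \eqref{eq:rho} is at most
\begin{multline*}
\min\big\{\phi(t_1),\ \phi(t_2),\ \phi(t_1+2\eta)\phi(t_2+2\eta)+C\eta\big\}\\
\leq\phi(t_1+2\eta)\phi(t_2+2\eta)+(C\eta)^{1/2}\phi(t_1)^{1/4}\phi(t_2)^{1/4},
\end{multline*}
where $\eta=(k-1)^{-1/12}$. The right-hand side of \eqref{eq:rho} is a Riemann sum for the measure $\frac{k^2}{(k-1)^2}e^{-t_1-t_2}dt_1dt_2$. Since $\int e^{-t}\phi(t+2\eta)\,dt=e^{2\eta}$ and $\int e^{-t}\phi(t)^{1/4}dt=4$, we get $\rho_k\leq1+O(\eta^{1/2})$.
\end{proof}

\subsection{The distribution of the Schur constituents}
Let $E_m$ be either $E^{GG}_{k,m}\Omega_X$ or $E_{k,m}\Omega_X$, and let $Z$ be $[R]$ or $[I]$ accordingly. The bundle $E_m$ is associated with a representation of the group of $k$-jets of automorphisms of $(\mathbb C^n,0)$. This group is an extension of $GL_n$ by a unipotent group. A composition series therefore filters $E_m$ by subbundles with quotients $S^\lambda\Omega_X$, one for each irreducible constituent of the $GL_n$-module $R_m$ or $I_m$.

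We draw such a quotient at random, among all values of $m$, with probability $x^m\rk(S^\lambda\Omega_X)/Z$. We then draw a torus weight $l$ of $S^\lambda\mathbb C^n$ uniformly, counting multiplicities. The law of $l$ is $[R_l]/[R]$ or $[I_l]/[I]$. Expectations are denoted by $\bE$. Put
$$
\tau_k=\sum_{j=1}^k\frac1j,\qquad\Gamma_k(y)=\prod_{j=1}^k\frac{e^{-y/j}}{1-y/j}.
$$
For $t>0$, let $a_t$ be the element of $r_0\mathbb N$ nearest to $t/\epsilon$. Set
$$
a_*=a_{\tau_k},\qquad F_m=E_m\otimes K_X^{-a_*},\qquad\xi=\epsilon(l-a_*\one),
$$
where $\one=(1,\dots,1)$. By Lemma \ref{lem:schur}, the graded piece $S^{\lambda-a_*\one}\Omega_X$ of $F_m$ is $b_\lambda$-bounded, with $b_\lambda=\lceil C(1+\|\lambda-a_*\one\|)\rceil$.

\begin{prop}\label{prop:weights}
\begin{enumerate}
\item In the Green-Griffiths case, the moments of $\xi$ converge, as $\epsilon\to0$, to those of $n$ independent variables with moment generating function $\Gamma_k$. In the invariant case, this holds for each moment up to an error $O(k^{-\delta})$.
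\item In both cases, $\limsup_{\epsilon\to0}\bE\,e^{c\epsilon b_\lambda}\leq C$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1. Green-Griffiths jets.} The $l_i$ are independent, and for $y<1$
$$
\bE\,e^{y\xi_i}=e^{-y\epsilon a_*}\prod_{j=1}^k\frac{1-x^j}{1-x^{j-y}}\longrightarrow\Gamma_k(y).
$$
This gives (1). As $\Gamma_k(\pm\frac12)$ is bounded in $k$, it also gives
\begin{equation}\label{eq:expmoment}
\limsup_{\epsilon\to0}\bE\,e^{c\|\xi\|}\leq C.
\end{equation}

\emph{Step 2. Invariant jets.} By \eqref{eq:lower}, the law of $l$ is $\rho^{-1}$ times the preceding law, plus a positive measure $\nu$. The mass of $\nu$ is $1-\rho^{-1}$, which is $O(k^{-1/24})$ for small $\epsilon$.

An invariant is determined by its restriction to the jets with $f_1=z_{1,1}s$. Hence $\sum_{l_2,\dots,l_n}[I_l]\leq x^{l_1}(x)_k^{1-n}$. By \eqref{eq:lower} and symmetry, the probability that $l_i=j$ is at most $(1-x^k)x^j\leq k\epsilon x^j$. We use this bound for $j\geq a_*$, and the inequality $\xi_i\geq-\epsilon a_*$ otherwise. For $0\leq y\leq\frac12$, this gives $\limsup\bE\,e^{y|\xi_i|}\leq Ck^y$. By Cauchy-Schwarz,
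$$
\limsup_{\epsilon\to0}\int e^{|\xi_i|/96}\,d\nu\leq C\big(k^{-1/24}k^{1/48}\big)^{1/2}=Ck^{-1/96}.
$$
So (1) and \eqref{eq:expmoment} hold in this case too.

\emph{Step 3. From $l$ to $\lambda$.} Denote by $l^\circ,\lambda^\circ$ the traceless parts, and by $2\varrho$ the sum of the positive roots. Taking the trace of the Casimir operator of $\mathfrak{sl}_n$ gives
$$
\bE\big(\|l^\circ\|^2\mid\lambda\big)=\frac{\langle\lambda^\circ,\lambda^\circ+2\varrho\rangle}{n+1}\geq\frac{\|\lambda^\circ\|^2}{n+1}.
$$
Since $l$ and $\lambda$ have the same trace, $\epsilon^2\|\lambda-a_*\one\|^2\leq(n+1)\bE(\|\xi\|^2\mid\lambda)$. Now (2) follows from \eqref{eq:expmoment} and Jensen's inequality for the convex increasing function $u\mapsto\cosh(c\sqrt u)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

For a function $f$ of $m$, write $\langle f\rangle=\epsilon^nZ^{-1}\sum_mx^mf(m)$. By the definition of the volume and by Theorem \ref{thm:rank},
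\begin{equation}\label{eq:laplace}
\lim_{\epsilon\to0}\langle h^0(E_m)\rangle=v_k^{GG}\quad\text{or}\quad v_k^{DS}/\rho_k,
\end{equation}
according to the case. We denote the graded pieces of $F_m$ by $F^{(j)}$, their ranks by $r_j$, and the corresponding numbers $b_\lambda$ by $b_j$. For any function $\psi$, we then have $\langle\sum_jr_j\psi(b_j)\rangle=\epsilon^n\bE\,\psi(b_\lambda)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $t\geq1$ and $a=a_t$. The case $t=\tau_k$ is the one we need here, but Section \ref{sec:sing} uses the other values.

\emph{Step 1. We compute an Euler characteristic.} By Riemann-Roch,
$$
\langle\chi(F_m(aK))\rangle=\frac1{n!}\,\bE\int_X\Big(tK+\sum_i\xi_i\alpha_i\Big)^n+o(1)\qquad(\epsilon\to0).
$$
By Proposition \ref{prop:weights}(1), in the Green-Griffiths case this tends to
$$
\Pi_k(t)=\int_Xe^{tK}\prod_i\Gamma_k(\alpha_i).
$$
In the invariant case the same holds up to $O(k^{-\delta}t^n)$. Since $\log\Gamma_k(y)=\sum_{p\geq2}\frac{y^p}{p}\sum_{j\leq k}j^{-p}$, the coefficients of $\Pi_k-\Pi$ are $O(1/k)$.

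\emph{Step 2. We compare it with the number of sections.} As $\Delta$ is effective and supported in $G$,
$$
\big|h^0(F_m\otimes K_X^a)-\chi(F_m(aK))\big|\leq\sum_{q\geq1}h^q(F_m(aK))+\sum_{i\geq1}h^0(F_m(aK+iG)|_G).
$$
Each term on the right is at most the sum of the same terms for the $F^{(j)}$. If $Y$ is singular, Lemma \ref{lem:three}(3) bounds the total by $C\sum_jr_jb_j^{n-d}(a+b_j)^d$. If $Y$ is smooth, Lemmas \ref{lem:three}(1) and \ref{lem:growth} bound it by $C\sum_{b_j>a/r_0}r_jb_j^n$. Proposition \ref{prop:weights}(2) now gives
\begin{equation}\label{eq:compare}
\limsup_{\epsilon\to0}\big|\langle h^0(F_m\otimes K_X^{a})\rangle-\langle\chi(F_m(aK))\rangle\big|\leq
\begin{cases}Ct^d&\text{if $Y$ is singular,}\\ Ce^{-ct}&\text{if $Y$ is smooth.}\end{cases}
\end{equation}

\emph{Step 3. Conclusion.} Take $t=\tau_k=\log k+\gamma+O(1/k)$, so that $F_m\otimes K_X^a=E_m$. Both estimates of the theorem follow from \eqref{eq:laplace}, \eqref{eq:compare}, Step 1 and Theorem \ref{thm:rank}. When $K=K_X$, the expansion $\log\Gamma(1-y)=\gamma y+\sum_{p\geq2}\zeta(p)y^p/p$ identifies $\Pi(\log k+\gamma)$ with $\int_X\widehat\Gamma_Xe^{(\log k)K_X}$.
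\end{proof}

\section{The contribution of the singularities}\label{sec:sing}

In this section $Y$ is singular and $E_m=E^{GG}_{k,m}\Omega_X$. We study
$$
W_k(t)=\lim_{\epsilon\to0}\langle h^0(F_m\otimes K_X^{a_t})\rangle,\qquad D_k(t)=\frac{W_k(t)-\Pi_k(t)}{t^d}.
$$
Note that $v_k^{GG}=W_k(\tau_k)$. We let $k$ and $t$ vary separately.

\subsection{Letting the order vary}

\begin{prop}\label{prop:k}
The limit $W_k(t)$ exists. For each large enough $t$, it converges as $k\to\infty$.
\end{prop}

\begin{proof}
\emph{Step 1. We extend $W_k$ to a log-concave function.} As in \cite{Cad19}, take a smooth modification $X'\to X$ on which the pull-back of $\Omega_X$ has a complete flag. Let $L_1,\dots,L_n$ be its quotients, so that $\sum L_i$ is the pull-back of $K_X$. Let $\Theta$ be the tautological $\mathbb Q$-divisor on a resolution of the pull-back to $X'$ of the Green-Griffiths jet space. This variety has dimension $N=n+nk-1$.

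Let $u\in\mathbb R^n$, and choose integers $u_i(\epsilon)$ with $\epsilon u_i(\epsilon)\to u_i$. By continuity of the volume and dominated convergence, $\langle h^0(X',E_m\otimes\bigotimes L_i^{u_i(\epsilon)})\rangle$ tends to
$$
V_k(u)=\frac{(k!)^n}{N!}\int_0^\infty\vol\Big(\sigma\Theta+\sum_iu_iL_i\Big)e^{-\sigma}d\sigma .
$$
In particular $W_k(t)=\widetilde W_k(t\one)$, where $\widetilde W_k(u)=V_k(u-\tau_k\one)$. The volume is log-concave \cite[11.4.9]{Laz04}, and marginals of log-concave functions are log-concave \cite{Pre73}. So $\widetilde W_k$ is log-concave.

\emph{Step 2. We compare two consecutive orders.} Filter $E^{GG}_{k+1,m}$ by the degree in the last derivative, and then refine using the flag. The quotients are the bundles $E^{GG}_{k,m-(k+1)\sum j_i}\otimes\bigotimes L_i^{j_i}$, for $j\in\mathbb N^n$. Subadditivity of $h^0$ gives, in the limit,
\begin{equation}\label{eq:rec}
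\widetilde W_{k+1}(u)\leq\bE\,\widetilde W_k\Big(u+\frac{\theta-\one}{k+1}\Big),
\end{equation}
where $\theta_1,\dots,\theta_n$ are independent exponential variables of mean $1$.

\emph{Step 3. We bound the error in \eqref{eq:rec}.} Choose $C_1$ such that all the divisors $C_1K_X\pm L_i$ are big. By \eqref{eq:compare}, if $t$ is large, then $W_k(t-C_1)\geq1$ and $W_k(t)\leq C_t$ for all $k$. Hence $\widetilde W_k\geq1$ at the $2n$ points obtained from $t\one$ by changing one coordinate by $\pm1$.

By log-concavity there is $g\in\mathbb R^n$ with $\widetilde W_k(t\one+h)\leq W_k(t)e^{g\cdot h}$ for all $h$. The preceding bounds force $|g_i|\leq\log C_t$. For large $k$, \eqref{eq:rec} then gives $W_{k+1}(t)\leq(1+C'_tk^{-2})W_k(t)$. A positive sequence with this property converges.
\end{proof}

\subsection{Letting the twist vary}

\begin{lem}\label{lem:beilinson}
Let $\mathcal C$ be a bounded complex of coherent sheaves on $\mathbb P^d$, and assume that $\sum_q\sum_{i=0}^dh^q(\mathcal C(-i))\leq M$. Then there is $\mu=O(M)$ such that $h^0(\mathcal C(y))=\mu y^d+O(My^{d-1})$ for all integers $y\geq1$. The constants depend only on $d$.
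\end{lem}

\begin{proof}
By Beilinson's theorem \cite{Bei78}, $\mathcal C$ is quasi-isomorphic to the complex with terms $\bigoplus_iH^{p+i}(\mathcal C(-i))\otimes\Omega^i(i)$. These terms have no higher cohomology after twisting by $y\geq1$. So the cohomology of $\mathcal C(y)$ is that of the complex of global sections.

Each $\Omega^i(i)$ is a quotient of a sum of copies of $\cO(-1)$, and a subsheaf of a trivial bundle. Consider a map of generic rank $r$ between two terms. There is a map from $\cO(-1)^r$ to its source whose composite with it is injective, and its image embeds in $\cO^r$. After twisting by $y$, the induced map on sections thus has rank between $r\binom{y-1+d}{d}$ and $r\binom{y+d}{d}$. Apply this to the differentials and to the identity maps.
\end{proof}

\begin{prop}\label{prop:t}
For $t$ large and $t\leq t'\leq2t$, we have $|D_k(t)-D_k(t')|\leq Ct^{-1/2}$ for all $k$.
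\end{prop}

\begin{proof}
Put $\beta=t^{1/(2n+2)}$, $b=\lfloor\beta/\epsilon\rfloor$ and $F=F_m$. Let $a$ be $a_t$ or $a_{t'}$. Let $G'$ be the part of $G$ supported on $\Delta$. For $t$ large, we have $a\geq r_0b$ and $a\Delta\geq bG'$. Set
$$
\cE=\sum_{C_0b_j>b}r_j(a_t+b_j)^n,\qquad M=\sum_jr_j(b+b_j)^n.
$$
By Proposition \ref{prop:weights}(2), $\limsup\langle\cE\rangle\leq Ct^ne^{-c\beta}$ and $\limsup\langle M\rangle\leq C\beta^n$.

\emph{Step 1. We localize on $G$.} The sections of $F(aK+a\Delta)$ whose poles are bounded by $bG$ are exactly the sections of $F(aK+bG')$. By Lemma \ref{lem:three}(2) and (3), applied to the $F^{(j)}$,
$$
0\leq h^0(F\otimes K_X^a)-h^0(F(aK+bG'))\leq\sum_{i>b}h^0(F(aK+iG)|_G)=O(\cE).
$$
By Lemmas \ref{lem:three}(1) and \ref{lem:growth}, $h^q(F(aK-bG))=O(\cE)$ for $q\geq1$. Put $\cG=F(bG')/F(-bG)$ and $\cG'=F/F(-bG)$. We obtain
\begin{equation}\label{eq:local}
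h^0(F\otimes K_X^a)-\chi(F(aK))=h^0(\cG(aK))-\chi(\cG'(aK))+O(\cE).
\end{equation}

\emph{Step 2. We expand the right-hand side in $y=a/(r_0b)$.} Choose $d+1$ sections of $bB$ without common zero on $G$. They define a morphism $\varphi$ from the scheme $bG+bG'$ to $\mathbb P^d$. By Lemma \ref{lem:growth} for $\cO_X$, all the cohomology of $\cG(-ibB)$ and $\cG'(-ibB)$ is $O(M)$ for $0\leq i\leq d$.

Now $\chi(\cG'(aK))$ is a polynomial in $y$ of degree at most $d$. Its values at $0,-1,\dots,-d$ are $O(M)$, and hence so are its coefficients. For integral $y$, Lemma \ref{lem:beilinson} applied to $R\varphi_*\cG$ expands $h^0(\cG(aK))$. This expansion extends to all our values $y\geq1$, because $h^0(\cG(aK))$ is nondecreasing in $a$: a general section of $B$ is not a zero divisor on $\cG$.

So \eqref{eq:local} equals $\mu y^d+O(My^{d-1}+\cE)$, where $\mu$ does not depend on $a$. Divide by $(\epsilon a)^d$. The main term becomes independent of $a$, and it cancels between $a_t$ and $a_{t'}$. Averaging over $m$ and letting $\epsilon\to0$, we get
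$$
|D_k(t)-D_k(t')|\leq C\big(\beta^{n+1}/t+t^ne^{-c\beta}\big)\leq Ct^{-1/2}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sing}(1)]
Summing Proposition \ref{prop:t} over dyadic intervals gives $|D_k(\tau_k)-D_k(t)|\leq Ct^{-1/2}$ whenever $t$ is large and $\tau_k\geq t$. For each such $t$, the sequence $D_k(t)$ converges by Proposition \ref{prop:k}. Hence $D_k(\tau_k)$ is a Cauchy sequence. Its limit is $c_X$.
\end{proof}

\subsection{Surfaces with singularities of type $A$}

\begin{proof}[Proof of Theorem \ref{thm:sing}(2)]
\emph{Step 1. We reduce to a local problem.} Here $\Delta=0$ and $d=0$. For $t=\tau_k$, formula \eqref{eq:local} reads
$$
h^0(E_m)-\chi(E_m)=h^1(F|_{bG})+O(\cE).
$$
The map $R^1\pi_*F\to H^1(F|_{bG})$ is onto, and its kernel is a quotient of $R^1\pi_*F(-bG)$. The length of $R^1\pi_*F^{(j)}(-bG)$ is $h^1(F^{(j)}(a'K-bG))$ for $a'\gg0$. By Lemma \ref{lem:three}, it is zero if $b_j\leq b$, and $O(r_jb_j^2)$ otherwise. So the kernel has length $O(\cE)$.

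Thus $c_X$ is the limit of $\langle\operatorname{length}R^1\pi_*E_m\rangle$, when first $\epsilon\to0$ and then $k\to\infty$. This length is a sum of local analytic invariants. It remains to compute the limit of $\langle h^1(S,E_m)\rangle$, where $S$ is the toric surface with rays $w_i=(1,i)$, $0\leq i\leq r+1$, which resolves $A_r$.

\emph{Step 2. We decompose under the torus.} Let $S_i$ be the divisor of $w_i$. Let $A$ be the algebra of translation-invariant jet differentials on the torus. For a character $p$, define $p_j\in A$ by $p(f(s))/p(f(0))=1+\sum_{j=1}^kp_js^j$. Let $\sF^i_a\subset A$ consist of the elements with a pole of order at most $a$ along $S_i$.

If $(p,q)$ is the basis dual to $(w_i,w_{i+1})$, then $A=\mathbb C[p_j,q_j]$. The jet differentials on the corresponding chart are the polynomials in $p,q,pp_j,qq_j$. So $\sF^i_a$ and $\sF^{i+1}_a$ are given by the degrees in the $p_j$ and in the $q_j$ respectively.

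For $u\in\mathbb Z^2$ put $u_i=\langle u,w_i\rangle$, and define $\Phi$ as in the Annex. By Mayer-Vietoris for the chain of $r+1$ affine charts, the part $H^1_u$ of character $u$ of $\bigoplus_mH^1(S,E_m)$ satisfies
\begin{equation}\label{eq:cech}
\frac{[H^1_u]}{[A]}=\bP\Big(\bigcap_{i=0}^{r+1}\sF^i_{u_i}\Big)-\sum_{i=0}^r\Phi(u_i)\Phi(u_{i+1})+\sum_{i=1}^r\Phi(u_i).
\end{equation}

\emph{Step 3. We bound the first term from below.} Assume that all $u_i\geq0$. Let $M$ be the space of polynomials in the coefficients of $r+2$ series $z_i\in\mathbb C[s]/(s^{k+1})$ which are homogeneous of degree $u_i$ in $z_i$. Then $[M]=(x)_k^{-r-2}\prod_i\Phi(u_i)$.

Let $\mathcal U$ be the group of truncated series with constant term $1$. The cocharacters $w_i$ define a surjection $\mathcal U^{r+2}\to\operatorname{Spec}A$, with kernel isomorphic to $\mathcal U^r$. This kernel acts on $M$ by multiplying the series. Its invariants, restricted to $\mathcal U^{r+2}$, descend injectively to $A$. Setting all the series except $z_i,z_{i+1}$ equal to $1$ shows that they lie in $\sF^i_{u_i}\cap\sF^{i+1}_{u_{i+1}}$. By Lemma \ref{lem:lower},
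$$
\bP\Big(\bigcap_i\sF^i_{u_i}\Big)\geq\prod_i\Phi(u_i).
$$

\emph{Step 4. We bound it from above.} Fix $i\leq r$, and take $(p,q)$ as in Step 2. For $i'>i$, the character $p^{-1}$ has order $i'-i-1\in[0,r]$ along $S_{i'}$. So the elements $(p^{-1})_j$ lie in $\sG_1$, where $\sG_b=\bigcap_{i'>i}\sF^{i'}_{rb}$.

Suppose that $(p^{-1})_j$ vanishes for all $j\geq J$ at $1+\sum_{j\leq J_0}p_js^j$. This polynomial then has an inverse of degree less than $J$ modulo $s^{k+1}$. As $J_0+J\leq k$, it equals $1$. Hence Lemma \ref{lem:decouple} applies with $h_j=p_j$. Using it for $i=0,\dots,r$ in turn, we get for small $\epsilon$
$$
\bP\Big(\bigcap_i\sF^i_{u_i}\Big)\leq\prod_i\Phi\big(u_i+\lceil C\eta/\epsilon\rceil\big)+C\eta,\qquad\eta=k^{-1/12}.
$$

\emph{Step 5. We integrate.} Write $\epsilon u_i=\log k+t_i$, with $t_i=t_0+i\sigma$. By Steps 3 and 4, when $\epsilon\to0$ and then $k\to\infty$, the expression \eqref{eq:cech} tends to
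$$
\prod_{i=0}^{r+1}\phi(t_i)-\sum_{i=0}^r\phi(t_i)\phi(t_{i+1})+\sum_{i=1}^r\phi(t_i).
$$
The convergence is dominated. Indeed, the first term of \eqref{eq:cech} is at most $\Phi(u_0)\Phi(u_1)$. So for $\epsilon\leq1/k$, \eqref{eq:cech} lies between $0$ and
$$
\sum_{i=1}^r\Phi(u_i)\big(1-\Phi(u_{i+1})\big)\leq\sum_{i=1}^r\exp(-e^{-t_i-1})\,e^{-t_i-\sigma}.
$$
This is integrable on $\sigma\geq0$, and the region $\sigma\leq0$ is symmetric.

The limit of $\langle h^1(S,E_m)\rangle$ is thus the integral of the limit function with respect to $dt_0\,d\sigma$. (Exponential integrals of this shape are the toric mirror integrals of \cite{Giv95}.) Put $z=e^{-\sigma}$. Frullani's formula computes the integral in $t_0$, and leaves
\begin{align*}
\int_0^\infty\log\frac{(1+z)^{r+1}}{1+z+\dots+z^{r+1}}\,\frac{dz}{z}
&=2\int_0^1\Big((r+1)\log(1+z)-\log\frac{1-z^{r+2}}{1-z}\Big)\frac{dz}{z}\\
&=\zeta(2)\Big(r+1-2+\frac{2}{r+2}\Big)=\zeta(2)\,\frac{r(r+1)}{r+2}.
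\end{align*}
Since $\ch_2(\Omega_X)=(c_1^2-2c_2)/2$, the formula of the theorem follows.
\end{proof}

\section{Annex. Two estimates on Hilbert series}

\subsection{A lower bound for invariants}
The following is in the spirit of Fr\"oberg's inequality \cite{Fro85}.

\begin{lem}\label{lem:lower}
Let $M$ be a graded vector space with $[M]<\infty$. Let $\mathfrak u$ be a graded Lie algebra acting on $M$, with a basis of elements lowering the weight by $m_1,\dots,m_p>0$. Then $[M^{\mathfrak u}]\geq[M]\prod_i(1-x^{m_i})$.
\end{lem}

\begin{proof}
Order the basis so that $m_1\geq\dots\geq m_p$. The first $i-1$ elements span an ideal, so the $i$-th element acts on their common kernel $M'$. For this action,
$$
[M']=[\ker]+x^{m_i}[\operatorname{im}]\leq[\ker]+x^{m_i}[M'].
$$
The lemma follows by induction on $i$.
\end{proof}

\subsection{The decoupling lemma}
Let $A$ be a polynomial ring in finitely many variables of positive weights. Assume that these include variables $h_1,\dots,h_k$, with $h_j$ of weight $j$. For a graded subspace $V$, put $\bP(V)=[V]/[A]$. If $V$ is spanned by monomials, this is the probability of drawing one of them, when a monomial of weight $m$ has probability $x^m/[A]$. The exponents of the random monomial are independent geometric variables.

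Let $\sF_a$ be the space of polynomials of degree at most $a$ in the $h_j$. The Gaussian binomial formula gives
$$
\bP(\sF_a)=\Phi(a):=\prod_{j=1}^k(1-x^{a+j})\qquad(a\geq0).
$$
We put $\Phi(a)=0$ for $a<0$. If $\epsilon a\to\log k+t$, then $\Phi(a)$ tends to $(1-e^{-t}/k)_+^k$. This is at most $\phi(t)=\exp(-e^{-t})$, and it tends to $\phi(t)$ as $k\to\infty$.

For $k$ large, set
$$
J_0=\lfloor k^{1/4}\rfloor,\qquad J=\lfloor k^{3/4}/2\rfloor,\qquad\eta=k^{-1/12},
$$
so that $(J_0+1)J\leq k$. We call $h_1,\dots,h_{J_0}$ the \emph{low} variables. Let $\overline A$ be the quotient of $A$ by all the other variables.

\begin{lem}\label{lem:decouple}
Let $(\sG_b)_{b\geq0}$ be an increasing exhaustive filtration of $A$ by graded subspaces, with $1\in\sG_0$ and $\sG_b\sG_{b'}\subset\sG_{b+b'}$. Assume that $\sG_1$ contains homogeneous elements $e_\alpha$, of weights at least $J$, whose images in $\overline A$ have no common zero other than the origin. Put $b=\lceil2\eta/\epsilon\rceil$. Then for all small enough $\epsilon$, all $a$, and all graded subspaces $V\subset A$,
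$$
\bP(\sF_a\cap V)\leq\bP(\sF_{a+b})\,\bP(V\cdot\sG_b)+C\eta,
$$
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Order the monomials of a given weight by increasing degree in the variables which are not low, and break ties lexicographically. Let $\ini(Q)$ be the first monomial of a homogeneous polynomial $Q$. This is multiplicative. Moreover $\bP(V)=\bP(\ini V)$, and $\ini(\sF_a\cap V)\subset\sF_a\cap\ini V$.

\emph{Step 1. Low monomials are initial monomials of elements of small $\sG$-degree.} By the hypothesis and the graded Nakayama lemma, $\overline A$ is a finite module over the algebra generated by the images of the $e_\alpha$. Lift finitely many homogeneous generators to some $\sG_{b_0}$, where $b_0$ does not depend on $\epsilon$. A monomial of weight $m$ in the low variables is then the image of a homogeneous element $Q\in\sG_{b_0+\lfloor m/J\rfloor}$. Every other monomial of $Q$ involves a variable which is not low. So the given monomial is $\ini(Q)$.

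\emph{Step 2. We enlarge $\ini V$ to an increasing event.} Let $\mathcal B$ be the set of products of a monomial of $\ini V$ with a monomial in the low variables. It is an increasing event in the low exponents. Suppose that $\eta/\epsilon\geq b_0$. By Step 1, an element of $\mathcal B$ whose low part has weight at most $\eta J/\epsilon$ belongs to $\ini(V\cdot\sG_b)$. The mean weight of the low part is $\sum_{j\leq J_0}j/(e^{j\epsilon}-1)\leq J_0/\epsilon$. Markov's inequality gives
$$
\bP(\mathcal B)\leq\bP(V\cdot\sG_b)+\frac{J_0}{\eta J}=\bP(V\cdot\sG_b)+O(\eta).
$$

\emph{Step 3. We replace $\sF_a$ by a decreasing event.} Let $\deg'$ be the degree in the low variables, and $\deg''$ the degree in the remaining $h_j$. The variance of $\deg''$ is at most $\sum_{j>J_0}(j\epsilon)^{-2}\leq1/(J_0\epsilon^2)$. So $|\deg''-\bE\deg''|\leq\eta/\epsilon$ outside an event of probability at most $1/(J_0\eta^2)=O(\eta)$. Outside this event, the condition
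$$
\mathcal D:\qquad\deg'\leq a-\bE\deg''+\eta/\epsilon
$$
is implied by membership in $\sF_a$, and it implies membership in $\sF_{a+b}$.

\emph{Step 4. Conclusion.} The event $\mathcal D$ depends only on the low exponents, and it is decreasing in them. Harris's inequality \cite{Har60} states that, for independent variables, an increasing event and a decreasing event are negatively correlated. Applying it with the other exponents fixed, and then averaging, gives $\bP(\mathcal D\cap\mathcal B)\leq\bP(\mathcal D)\bP(\mathcal B)$. Therefore
$$
\bP(\sF_a\cap V)\leq\bP(\mathcal D\cap\mathcal B)+O(\eta)\leq\bP(\sF_{a+b})\,\bP(V\cdot\sG_b)+O(\eta).\qedhere
$$
\end{proof}

\end{document}
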